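\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\wh}{\widehat}

\title{Linearization of differential systems with\\ Weyl group symmetry of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the differential and difference systems which commute with the
birational Weyl group action of Noumi and Yamada for a Cartan matrix of
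indefinite type.
For transversal realizations, and with finitely many matrices excepted, every
such system is linear over the field generated by the functions on which the
Weyl group acts linearly.
In particular its $\tau$-functions satisfy linear equations over that field.
\end{abstract}

\section*{Introduction}

The B\"acklund transformations of the Painlev\'e equations form affine Weyl
groups \cite{O}.
Noumi and Yamada found that the formulas for these transformations make sense
for every generalized Cartan matrix \cite{NY1,NY3}.
They asked for differential or difference systems with such a symmetry, for
each affine root system and, in general, for each generalized Cartan matrix
\cite[Problem 5.1]{NY1}.

Many answers are known in affine type.
Among them are the systems of type $A^{(1)}_n$ \cite{NY2}, those of type
$D^{(1)}_n$ \cite{S,SY}, and the coupled Painlev\'e VI system of type
$E^{(1)}_6$ of Fuji and Suzuki \cite{FS}.
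Similarity reductions of Drinfeld-Sokolov hierarchies are a general source of
examples; see \cite{LWZ}.
The B\"acklund transformations of \cite{FS} have evident analogues for the
hyperbolic diagrams $T_{3,3,4}$ and $E_{10}$.
To our knowledge, neither a Painlev\'e system nor a general obstruction was
known for indefinite diagrams.

In this paper we prove such an obstruction, for systems of arbitrary order.
Let $F$ be the field generated by the functions whose Weyl group orbit spans a
finite dimensional space, as the parameters do.
The situation is as follows:
\[\begin{array}{|c|c|}\hline
	\text{Cartan matrix}& \text{Systems with the symmetry}\\[2pt]\hline\hline
	\text{finite}& \text{arbitrary systems on the quotient}\\[2pt]\hline
	\text{affine}& \text{include the Painlev\'e systems}\\[2pt]\hline
	\text{indefinite}& \text{linear over $F$ (Theorem \ref{Thm:Lin})}\\[2pt]\hline
\end{array}\]
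The last line is proved under a transversality condition, which holds for the
original simply laced realization of \cite{NY1} and for the generic analogues
of \cite{FS}.
Finitely many indefinite matrices are not covered.

The proof is geometric.
When all parameters vanish, the space of initial conditions contains trees of
rational curves.
In indefinite type such a tree gives an orbifold curve with positive normal
degree in one direction.
For systems of second order this is the familiar mechanism of the Hodge index
theorem, in the spirit of Sakai's theory \cite{Sak}.
In higher order the other normal directions are trivial, and this is the main
difficulty.
We show that each of them is either obstructed, in which case it becomes
positive as well, or can be cut away.
We use ideas of Hartshorne \cite{H} and Gieseker \cite{G} on ample normal
bundles, N\'eron dilatations \cite{BLR}, and a quotient construction modelled
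on that of Campana \cite{C}.
For Toda lattices, the distinguished role of affine Cartan matrices was found
by Adler and van Moerbeke \cite{AM}.

Section 1 states the results.
Section 2 reduces the linearization to a finiteness theorem for
$\tau$-functions.
Section 3 describes the rational curves in the space of initial conditions.
Section 4 proves a finiteness lemma for towers of $\mathbb{G}_a$-bundles.
Section 5 derives the finiteness theorem.

\section{Main Result}\label{Sec:Main}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized
Cartan matrix, with $I$ finite, and let $W=\langle r_i\rangle$ be its Weyl
group.
Let $k$ be a finitely generated extension of $\mathbb{C}$, the field of the
independent variables.
We equip $R=k[q_1,p_1,\ldots,q_n,p_n]$ with the Poisson bracket
\[
	\{p_a,q_b\}=\delta_{a,b},\quad \{p_a,p_b\}=\{q_a,q_b\}=0.
\]
A {\it realization} is a family of nonzero elements $\varphi_i\in R$ $(i\in I)$
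which generate $R$ as a Poisson $k$-algebra and satisfy
\[
	\xi_i^{1-a_{ij}}(\varphi_j)=0\quad(i\neq j),\qquad
	\xi_i=\{\varphi_i,\cdot\}.
\]
The derivations $\xi_i$ are then locally nilpotent.

Let $\alpha_i,\tau_i$ $(i\in I)$ be indeterminates, and put
$\cK=k(q,p,\alpha)$.
For $\Lambda\in\mathbb{Z}^I$ we write $\tau^\Lambda=\prod\tau_i^{\Lambda_i}$
and $(r_i\Lambda)_j=\Lambda_j-a_{ji}\Lambda_i$.
Set
\begin{equation}\label{Eq:NY}\begin{split}
	&r_i(\alpha_j)=\alpha_j-a_{ji}\alpha_i,\qquad
	r_i(\tau^\Lambda)=\varphi_i^{\Lambda_i}\tau^{r_i\Lambda},\\
	&r_i(\psi)=\sum_{m\geq0}\frac{1}{m!}
	\Bigl(\frac{\alpha_i}{\varphi_i}\Bigr)^m\xi_i^m(\psi)\quad(\psi\in R).
\end{split}\end{equation}
By \cite[Theorems 1.1--1.3]{NY3}, these formulas define an action of $W$ on
$\cK[\tau^{\pm1}]$ which preserves the bracket of $\cK$, and
$w(\tau_j)\in R[\alpha,\tau^{\pm1}]$ for all $w\in W$ and $j\in I$.

Let $D_i=\{\varphi_i=0\}\subset X=\mathrm{Spec}\,R$.
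We call the realization {\it transversal} if every $\varphi_i$ is irreducible
in $R$ and the following holds for every $i$.
On the affine line which is the $\xi_i$-orbit of the generic point of $D_i$,
each $\varphi_j$ $(j\neq i)$ has exactly $-a_{ij}$ zeros, and all zeros of
$\prod_{j\neq i}\varphi_j$ are simple.

Let $\cT(A)$ be the tree with vertices labelled by $I$ in which a vertex with
label $i$ has $-a_{ij}$ neighbours with label $j$, for each $j\neq i$.
For a simply laced diagram without cycles it is the diagram itself.
A {\it hyperbolic star} is a subtree formed by a centre and $r$ paths attached
to it, the {\it legs}, with $m_1-1,\ldots,m_r-1$ vertices, such that
\begin{equation}\label{Eq:Hyp}
	\sum_{j=1}^r\Bigl(1-\frac{1}{m_j}\Bigr)>2.
\end{equation}

\begin{lem}\label{Lem:Tree}
Let $A$ be of indefinite type.
If $\cT(A)$ is infinite, it contains a hyperbolic star.
The same holds for all but finitely many $A$ with $\cT(A)$ finite.
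\end{lem}
\begin{proof}
Suppose that there is no hyperbolic star.
Then all vertices have valency at most four.
If a vertex of valency at least three has two branches of depth at least two,
then all its branches have depth at most five, since $(m_j)=(2,3,7)$ is
excluded.
This leaves finitely many finite labelled trees.
Otherwise, since $(2,2,2,3)$ is excluded, $\cT(A)$ is either the star with four
leaves or a path, possibly with forks at its ends.
Put $x=1$ on the leaves adjacent to a vertex of valency at least three, and
$x=2$ elsewhere.
This function depends only on the label, and it satisfies $Ax\geq0$.
Hence $A$ is of finite or affine type \cite[Chapter 4]{Kac}.
\end{proof}

We call $f\in\cK$ {\it $W$-finite} if its orbit spans a finite dimensional
space over $k$.
Let $F\supset k(\alpha)$ be the subfield of $\cK$ generated by the $W$-finite
functions.
We consider three kinds of systems with $W$-symmetry.
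\begin{itemize}
\item[(a)] A Hamiltonian system $\partial=\partial_0+\{H,\cdot\}$ which
commutes with $W$ on $\cK$.
Here $\partial_0$ is a derivation of $k$, acting on coefficients, and
$H\in k(\alpha)[q,p]$.
We put $\partial\tau_j=-(\partial H/\partial\alpha_j)\tau_j$.
\item[(b)] An arbitrary $\mathbb{C}$-derivation $\partial$ of
$\cK[\tau^{\pm1}]$ which commutes with $W$ and preserves each
$\cK\tau^\Lambda$.
\item[(c)] An automorphism $\partial$ of $\cK[\tau^{\pm1}]$, that is a shift
operator, which commutes with $W$ and preserves $k(\alpha)$ and each
$\cK\tau^\Lambda$.
\end{itemize}

\begin{thm}\label{Thm:Lin}
Assume that $\cT(A)$ contains a hyperbolic star and that the realization is
transversal.
Then $\mathrm{tr.deg}_F\cK\geq2$, and the following holds for every system
$\partial$ of the form {\rm(a)}, {\rm(b)} or {\rm(c)}.
\begin{itemize}
\item[\rm(1)] The field $F$ is stable under $\partial$.
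\item[\rm(2)] Each $\tau_j$ satisfies a homogeneous linear differential (in
case {\rm(c)}, difference) equation with coefficients in $F$.
\item[\rm(3)] There are $\eta_0,\ldots,\eta_m\in\cK[\tau^{\pm1}]$ satisfying a
linear system $\partial\eta_a=\sum_bc_{ab}\eta_b$ with $c_{ab}\in F$, such that
all $q_a,p_a$ are $F$-linear combinations of the ratios $\eta_b/\eta_0$.
\end{itemize}
\end{thm}

Thus the system is reduced to a linear one and to a system of order at most
$2n-2$, in variables on which the B\"acklund transformations act linearly.
If $F=k(\alpha)$, only the linear system remains.

The theorem follows from a statement about the action of $W$ alone.
Put
\[
	\cR=k(\alpha)[q,p][\tau^{\pm1}],\qquad
	\cC=\bigcap_{w\in W}w(\cR)=\bigoplus_{\Lambda}V_\Lambda\tau^\Lambda,
	\qquad V_\Lambda\subset k(\alpha)[q,p].
\]

\begin{thm}\label{Thm:Fin}
Under the assumptions of Theorem \ref{Thm:Lin}, every $V_\Lambda$ spans a
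finite dimensional vector space over $F$.
Moreover $F$ is the field of fractions of $V_0$, we have
$\mathrm{tr.deg}_F\cK\geq2$, and no nonzero element of $V_0$ is divisible by
any $\varphi_i$.
\end{thm}

\begin{rem}\rm
The following realizations are transversal, as one sees from the definition.

(i) The realization of \cite{NY1} for a simply laced diagram.
Here the $\varphi_i$ are independent variables, $\{\varphi_i,\varphi_j\}=u_{ij}$
is a constant which is nonzero exactly on the edges, and $k$ is generated by
the linear Casimir functions.

(ii) Colour a simply laced tree alternately white and black.
Put $\varphi_a=p_a$ for a white vertex $a$.
For a black vertex $b$, let $\varphi_b$ be the polynomial with indeterminate
coefficients of degree one in each $q_a$ with $a$ adjacent to $b$.
For $T_{3,3,3}=E^{(1)}_6$ the realization of \cite{FS}, with
$\varphi_3=q_1q_2q_3-s$, is a normalized form of this one, and equality holds
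in \eqref{Eq:Hyp}.
Theorem \ref{Thm:Lin} applies to all $T_{m_1,m_2,m_3}$ with $\sum1/m_j<1$, in
particular to $E_n$ for $n\geq10$.
\end{rem}

\begin{rem}\rm
Let $\varphi_0=p$ and $\varphi_j=q-t_j$ $(j=1,\ldots,r)$.
For $r=4$ we get the B\"acklund transformations of $P_{\rm VI}$, which is not
reducible to linear equations \cite{W}.
Hence equality cannot be allowed in \eqref{Eq:Hyp}.
For $r\geq5$ we have $F=k(\alpha)$, and every system with the symmetry is
linearizable.
One such system is the Riccati system $\partial t_j=t_j^2$, $H=q^2p+\alpha_0q$.
\end{rem}

\begin{rem}\rm
Lemma \ref{Lem:Tree} covers all indefinite matrices of rank two and all
indefinite diagrams with a cycle.
Its exceptions include the overextensions of $D_5,\ldots,D_8$.
We prove nothing for these exceptions or for realizations that are not
transversal.
The theorem also places no restriction on the subsystem on $F$.
\end{rem}

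\section{$\tau$-functions}\label{Sec:Tau}

From now on we make the assumptions of Theorem \ref{Thm:Lin}.
We extend the bracket to $\cK[\tau^{\pm1}]$ by
$\{\tau_i,\alpha_j\}=\delta_{i,j}\tau_i$ and $\{\tau_i,\tau_j\}=\{\tau_i,R\}=0$.
Each $r_i$ preserves the extended bracket.
The only relation which is not immediate is
$\{r_i\tau^\Lambda,r_i\psi\}=0$ for $\psi\in R$.
It follows from $(r_i\Lambda)_i=-\Lambda_i$ and
$\partial r_i(\psi)/\partial\alpha_i=\varphi_i^{-1}\xi_i(r_i\psi)$.

\begin{lem}\label{Lem:Cox}
{\rm(1)} Each element of $k(\alpha)[q,p]$ lies in $V_\Lambda$ when all
$\Lambda_i$ are large.

{\rm(2)} There is $\Lambda^0$ such that all $\partial/\partial q_a$ and
$\partial/\partial p_a$ map $V_\Lambda$ into $V_{\Lambda+\Lambda^0}$ for every
$\Lambda$.

{\rm(3)} Let $0\neq G\in k(\alpha)[q,p]$ and suppose that
$r_i(G)\in k(\alpha)^\times\varphi_i^{\mathbb{Z}}G$ for all $i$.
Then $w(G)\in k(\alpha)^\times G$ for all $w$, and hence $G\in V_0$.

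{\rm(4)} The field $F$ is contained in the field of fractions of $V_0$.
\end{lem}
\begin{proof}
The algebra $\cC$ is closed under the bracket and contains $\tau_i$ and
$r_i(\tau_i)$.
So $\cC[\tau^{-1}]$ is a Poisson algebra containing all $\varphi_i$, and it
equals $\cR$.
This gives (1).
If $q_a\tau^{\Lambda'}\in\cC$ with $\Lambda'\geq0$, then
$\tau^{2\Lambda'}\{q_a,\cdot\}$ preserves $\cC$, and likewise for $p_a$.
This gives (2).

If $r_i(G)=c\varphi_i^lG$, then $r_i^2=1$ forces $l=0$, which gives (3).
Note that $r_i$ is an automorphism of $k(\alpha)[q,p][\varphi_i^{-1}]$, whose
group of units is $k(\alpha)^\times\varphi_i^{\mathbb{Z}}$.
Hence the least common denominator $G$ of the orbit of a $W$-finite function
$f$ satisfies the hypothesis of (3).
Then $G$ and $Gf$ lie in $V_0$, which gives (4).
\end{proof}

\begin{proof}[Theorem \ref{Thm:Fin} implies Theorem \ref{Thm:Lin}]
It is enough to show that
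\begin{equation}\label{Eq:Stable}
	\partial(V_\Lambda\tau^\Lambda)\subset FV_\Lambda\tau^\Lambda
	\quad\text{for all }\Lambda.
\end{equation}
Indeed, $\Lambda=0$ gives (1).
Then $FV_\Lambda\tau^\Lambda$ is a finite dimensional $F$-space stable under
$\partial$, which gives (2).
For (3), choose $\Lambda$ with $1,q_a,p_a\in V_\Lambda$ and take a basis with
$\eta_0=\tau^\Lambda$.

In case (a), adjoin an element $E$ with $\{E,\cdot\}=\partial_0$.
The derivation $\xi_i$ is locally nilpotent on $R[E]$, so \eqref{Eq:NY}
extends $r_i$ to $E$ as a Poisson automorphism.
The element $c_i=r_i(E+H)-(E+H)$ lies in $\cK$ and commutes with $\cK$, so
$c_i\in k(\alpha)$.
By induction on the length of $w$ we get
$w\partial w^{-1}=\partial+\{c_w,\cdot\}$ with $c_w\in k(\alpha)$.
All these derivations preserve $\cR$.
Hence $\partial$ preserves $\cC$.

In case (b), let $G\in k(\alpha)[q,p]$ be the least element such that
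$G\partial$ preserves $\cR$.
It satisfies the hypothesis of Lemma \ref{Lem:Cox} (3).
Hence $G\in V_0$, and $G\partial$ preserves every $w(\cR)$, and so $\cC$.

In case (c), let $\mathcal{S}$ be the set of primes of $k(\alpha)[q,p]$ at
which some element of $\partial(\cC)$ has a pole.
It is finite, because $\partial(\cR)$ is a finitely generated
$k(\alpha)$-algebra.
Since $\partial(\cC)$ is $W$-stable, $r_i$ permutes the valuations in
$\mathcal{S}\setminus\{\varphi_i\}$.
So the product $G$ of the primes in $\mathcal{S}$ satisfies the hypothesis of
Lemma \ref{Lem:Cox} (3), and $G\in V_0$.
By Theorem \ref{Thm:Fin} no $\varphi_i$ belongs to $\mathcal{S}$, so $W$
permutes $\mathcal{S}$.
For $\eta\in\partial(\cC)$ the pole orders of all $w(\eta)$ are therefore
bounded, and $G^l\eta\in\cC$ for some $l$.
\end{proof}

Consider a field embedding $\iota:\cK\to\Omega$ together with an algebraically
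closed subfield $L\subset\Omega$ containing $\iota(k(\alpha))$.
We call $(\iota,L)$ {\it small} if each $\iota(V_\Lambda)$ spans a finite
dimensional space over $L$.
Put
\[
	F'=\{f\in\cK\mid\iota(f)\in L\text{ for every small }(\iota,L)\}.
\]

\begin{lem}\label{Lem:Quot}
The field $F'$ is $W$-stable and contains $V_0$.
Each $V_\Lambda$ spans a finite dimensional space over $F'$.
\end{lem}
\begin{proof}
The space $w(V_\Lambda)$ is a multiple of $V_{w\Lambda}$ by an element of
$\cK^\times$.
So $(\iota w,L)$ is small together with $(\iota,L)$, and $F'$ is $W$-stable.
Since $V_0$ is a ring, its elements have images algebraic over $L$.
Hence $V_0\subset F'$.

We work in a universal domain $\mathbb{U}$ over $k_0=k(\alpha)$, and fix a
point $x\in\mathbb{U}^{2n}$ generic over $k_0$.
Up to isomorphism, a small pair is described by the locus $Z$ of $x$ over an
algebraically closed field $L\supset k_0$.
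The condition is that the restrictions of each $V_\Lambda$ to $Z$ span a finite
dimensional space.
We call such $Z$ small; $Z=\{x\}$ is an example.
Choose a small $Z$ of maximal dimension, with its field $L$.

Let $Z'$ be any small locus.
We claim that $Z'\subset Z$.
Let $x'$ be a point of $Z'$ which is generic over all the fields involved, and
let $Z''$ be its locus over $L$.
Then $Z''\supset Z'\ni x$, and hence $Z''\supset Z$.
Fix $\Lambda$.
Since $Z'$ is small, there is $m$ such that an element of $LV_\Lambda$
vanishes on $Z'$ as soon as its derivatives of order at most $m$ vanish at $x$.
By Lemma \ref{Lem:Cox} (2) and the smallness of $Z$, these elements form a
subspace of finite codimension over $L$.
They vanish at $x'$, and hence on $Z''$.
So $Z''$ is conjugate over $k_0$ to a small locus.
By maximality $Z''=Z$, which proves the claim.

It follows that $Z$ is fixed by all automorphisms of $\mathbb{U}$ over
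$k_0(x)$.
So its field of definition $F_1$ over $k_0$ lies in $k_0(x)\cong\cK$.
The fields $F_1(x)$ and $L$ are linearly disjoint over $F_1$.
Hence each $V_\Lambda$ spans a finite dimensional space over $F_1$.
An element of $F_1$, viewed as a rational function, is constant on $Z$, and
hence on every small $Z'$.
Therefore $F_1\subset F'$.
\end{proof}

\section{Space of initial conditions}\label{Sec:Space}

We first attach charts to $X\times\bA^I$, where $\bA^I$ is the space of the
parameters $\alpha$.
For the Painlev\'e equations they are the charts of \cite{ST}; see also
\cite{SY}.

Fix $i$, and choose $j$ with $m=-a_{ij}>0$.
The function $h=\xi_i^m(\varphi_j)$ is killed by $\xi_i$.
By transversality it does not vanish identically on $D_i$.
Put
\[
	\lambda=\xi_i^{m-1}(\varphi_j)/h,\qquad\mu=\varphi_i.
\]
Then $\xi_i(\lambda)=1$.
So $\{h\neq0\}\subset X$ is a product $B_i\times\bA^1$, where $\lambda$ is the
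coordinate of $\bA^1$ and $\mu$ is a function on $B_i$.
We shrink $B_i$ around the generic point of $S_i=\{\mu=0\}$ so that $\mu$ is
smooth.
The reflection $r_i$ fixes the functions on $B_i$ and sends $\lambda$ to
$\lambda+\alpha_i/\mu$.

Define
\[
	M_i=\{(b,Q,P,\alpha)\in B_i\times\bA^2\times\bA^I\mid
	\mu(b)=Q(QP-\alpha_i)\}.
\]
We glue it to $X\times\bA^I$ along $Q\neq0$ by
\begin{equation}\label{Eq:Chart}
	Q=1/\lambda,\qquad P=\lambda(\lambda\mu+\alpha_i).
\end{equation}
Doing so for all $i$, we obtain a scheme $M$ smooth over $\bA^I$, with divisors
$E_i=\{Q=0\}\subset M_i$.
Let $M^0$ be its fibre over $\alpha=0$.

\begin{lem}\label{Lem:Pole}
If $\psi$ and $\varphi_i^lr_i(\psi)$ lie in $R[\alpha]$, then $Q^l\psi$ is
regular on $M_i$.
\end{lem}
\begin{proof}
Applying $r_i$, we see that $\mu^l\psi$ is a polynomial in $\alpha$ and in
$\lambda+\alpha_i/\mu=P/(QP-\alpha_i)$, with coefficients regular on $B_i$.
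At the generic point of $E_i$ this is regular, and $\mu/Q$ is a unit.
\end{proof}

For $b\in S_i$, the line $\{b\}\times\bA^1$ is completed in $M^0$ by the point
$Q=P=0$.
We call the resulting $\bP^1$ a curve of label $i$.
These curves sweep out the closure of $D_i$, which we again denote by $D_i$.
Since $\mu=Q^2P$ on $M^0$, the bundle $\cO(D_i)$ has degree $-2$ on them.
Their normal bundle in $D_i$ is trivial of rank $d=2n-2$.

Let $b$ be generic over $k$.
The curve meets $D_j$ transversally in $-a_{ij}$ points of its affine part, and
these points are distinct for distinct $j$.
At such a point $\{\varphi_i,\varphi_j\}\neq0$, so $D_i\cap D_j$ is \'etale
over both $S_i$ and $S_j$.
Hence the curve of label $j$ through this point is again generic.

Repeating this, we realize a hyperbolic star of $\cT(A)$ by generic curves,
defined over an algebraically closed field $k_1\supset k$.
Let $C$ be the central curve, $c$ its label and $b\in S_c$ its base point.
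From now on $\lambda,\mu,Q,P$ refer to the label $c$.
We choose formal coordinates $(\mu,y)$ on $B_c$ at $b$, where
$y=(y_1,\ldots,y_d)$.
The legs are attached to $C$ at points $\lambda=t_1,\ldots,t_r$.

Consider one leg, attached at $t=t_j$, and put $m=m_j$.
It is a chain $\Gamma=C_1\cup\cdots\cup C_{m-1}$ with an unramified map to $M$.
Let $\wh M$ be the formal neighbourhood of this map, which is a formal scheme
supported on $\Gamma$ and formally \'etale over $M$.
Let $E^{(l)}\subset\wh M$ be the divisor given by $Q=0$ at the point at
infinity of $C_l$.
The following lemma is a form of the description of $A_{m-1}$ singularities;
compare \cite{Ar}.

\begin{lem}\label{Lem:Leg}
There are functions $v,z,u,y'_1,\ldots,y'_d,e$ on $\wh M$ with the following
properties.
\begin{itemize}
\item[\rm(1)] Every function on $\wh M$ is a power series in $v,z,u,y',\alpha$,
and $vu-z^m$ lies in the ideal generated by the $\alpha_i$.
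\item[\rm(2)] At the point $t$, modulo $\alpha$, the function $v$ restricts to
a uniformizer of $C$, and
\[
	z=v\mu',\qquad u=v^{m-1}\mu'^{\,m},\qquad y'\equiv y\bmod\mu,
\]
where $\mu'$ is a unit multiple of $\mu$.
\item[\rm(3)] The function $e$ vanishes on all $E^{(l)}$, and it does not
vanish identically on the germ of $C$ at $t$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\wh M^0=\{\alpha=0\}\subset\wh M$.
Let $G_l\subset\wh M^0$ be the divisor swept out by the deformations of $C_l$,
and let $G_0$ be the germ of $D_c$ at $t$.
Let $G_m$ be a smooth germ of divisor transversal to $C_{m-1}$ at a general
point.
Then $G_l\cdot C_l=-2$ and $G_{l\pm1}\cdot C_l=1$, and the other intersection
numbers vanish.

The conormal bundle of $\Gamma$, in $\wh M^0$ or in $\wh M$, is an iterated
extension of trivial bundles and of $\cO(-G_1-\cdots-G_{m-1})|_\Gamma$.
The latter has nonnegative degree on each component.
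Let $\mathcal{N}$ be a line bundle with nonnegative degrees on the $C_l$,
except possibly for one degree $-1$.
Filtering by the powers of the ideal of $\Gamma$, we get $H^1(\mathcal{N})=0$
on $\wh M^0$ and on $\wh M$.
So sections of $\mathcal{N}$ extend from $\wh M^0$ to $\wh M$.
Also, a line bundle with all degrees zero is trivial.

Hence there are functions $v,z,u,e^{(l)}$ on $\wh M^0$ with divisors
\[
	\sum_{s=0}^msG_s,\qquad\sum_{s=0}^mG_s,\qquad\sum_{s=0}^m(m-s)G_s,\qquad
	E^{(l)}+\sum_{s=0}^m\min(s,l)G_s
\]
respectively, and we can arrange that $vu=z^m$.
We extend the functions $y$ from $G_0$ to $G_1,\ldots,G_{m-1}$ so that they are
constant along the rational curves, and then arbitrarily to $G_m$.
Since $H^1(z\cO)=0$, they extend to functions $y'$ on $\wh M^0$.
We extend all these functions to $\wh M$, extending $e^{(l)}$ as a section of
$\cO(-E^{(l)})$.
Put $e=\prod_le^{(l)}$.
Then (2) and (3) hold.

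The regular sequence $(z,y',\alpha)$ defines the union of $\Gamma$ and two
formal tails.
The ring of functions on this curve is $k_1[[v,u]]/(vu)$.
Since $H^1(\cO)=0$, the Koszul complex shows that a function vanishing on this
curve is a combination of $z,y',\alpha$ with global coefficients.
Iterating this gives (1).
The assertion on $vu-z^m$ follows in the same way.
\end{proof}

\section{Towers of $\mathbb{G}_a$-bundles}\label{Sec:Tower}

On $C=\bP^1$ we consider the $\mathbb{Q}$-divisor
\[
	\Delta=2\cdot\infty-\sum_{j=1}^r\Bigl(1-\frac{1}{m_j}\Bigr)t_j.
\]
Its degree is negative by \eqref{Eq:Hyp}.
Put
\[
	\cP_0=\bigoplus_{l\geq0}\cO(\lfloor l\Delta\rfloor)\,\bar\mu^{\,l},\qquad
	Z_0=\mathrm{Spec}_C\,\cP_0.
\]
This is a normal surface.
A {\it tower} is a sequence $Z_s\to\cdots\to Z_1\to Z_0$ in which each arrow is
a nontrivial principal $\mathbb{G}_a$-bundle; we allow $s=0$.
We identify it with the sheaf of algebras $\cQ$ on $C$ such that
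$Z_s=\mathrm{Spec}_C\,\cQ$.

\begin{lem}\label{Lem:Tower}
For every tower $\cQ$ and every integer $a$, the space $H^0(C,\cQ(a))$ is
finite dimensional.
\end{lem}
\begin{proof}
We first reduce to the graded case.
We filter the algebras of the $Z_l$ inductively, starting from the grading of
$\cP_0$.
The bundle $Z_{l+1}\to Z_l$ is given by a cocycle on $C$.
Choose the cocycle of least possible filtration degree $w$, and give the fibre
coordinate the degree $w$.
We have $w>0$ because $H^1(C,\cO)=0$.
By minimality, the class of the leading part of the cocycle is nonzero.
So $\mathrm{gr}\,\cQ$ is again a tower, and it suffices to treat it.
We may thus assume that $\cQ=\bigoplus\cQ_l$ is graded and that each bundle is
homogeneous of positive degree.

We prove the following by induction on $s$.
{\it There are a smooth projective variety $Y$ over $C$, a line bundle $\cL$ on
$Y$ which is not pseudo-effective, and a proper surjective graded morphism
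\[
	T=\mathrm{Spec}_Y\bigoplus_{l\geq0}\cL^l\longrightarrow Z_s
\]
over $C$.}
This implies the lemma, since $H^0(\cQ_l(a))$ embeds into $H^0(Y,\cL^l(a))$,
which vanishes for large $l$.

For $s=0$, take a curve $Y\to C$ on which $\Delta$ becomes integral, and let
$\cL=\cO_Y(\Delta)$.

Suppose that $(Y,\cL)$ is given for $Z_s$, and let $Z_{s+1}\to Z_s$ have degree
$w$.
By \cite[Theorem 0.2]{BDPP}, the pseudo-effective cone is dual to the cone
generated by the images of complete intersections of very ample divisors on
smooth birational models.
After modifying $Y$, we may therefore assume that
$\cL\cdot H_1\cdots H_{\dim Y-1}<0$ for very ample divisors $H_l$.

The variety $Z_s$ is normal.
The trace for the Stein factorization of $T\to Z_s$ then shows that
$H^1(Z_s,\cO)\to H^1(T,\cO)$ is injective.
So the pull-back of $Z_{s+1}$ defines a nonsplit extension
\begin{equation}\label{Eq:Ext}
	0\to\cL^w\to\cE\to\cO_Y\to0,
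\end{equation}
where $\cE$ is the sheaf of functions of degree $w$ on
$T\times_{Z_s}Z_{s+1}$.

Replace the $H_l$ successively by large multiples.
By the lemma of Enriques-Severi-Zariski, \eqref{Eq:Ext} remains nonsplit on a
general complete intersection curve $Y_1$.
On $Y_1$ the bundle $\cE$ has negative degree.
So does every line subbundle, since one of nonnegative degree would split
\eqref{Eq:Ext}; this is the argument of \cite{G}.
Hence $\cO(1)$ is not pseudo-effective on the ruled surface $\bP(\cE|_{Y_1})$
of rank one quotients \cite[1.5.A]{L}.
These surfaces cover a dense subset of $\bP(\cE)$.
So $\cO(1)$ is not pseudo-effective on $\bP(\cE)$.

The map $\cL^w\to\cO(1)$ vanishes on a divisor $G$ of $\bP(\cE)$.
By adjoining $w$-th roots of local equations of $G$ and resolving, we obtain a
smooth projective $Y'$, generically finite over $\bP(\cE)$, on which $G=wG'$.
Put $\cL'=\cL(G')$.
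Then $\cL'^{\,w}$ is the pull-back of $\cO(1)$, so $\cL'$ is not
pseudo-effective.
The maps $\cL\to\cL'$ and $\cE\to\cL'^{\,w}$ define a dominant graded morphism
\[
	\mathrm{Spec}_{Y'}\bigoplus_{l\geq0}\cL'^{\,l}\longrightarrow
	T\times_{Z_s}Z_{s+1}.
\]
It is proper, because $\cE\to\cL'^{\,w}$ is surjective.
This completes the induction.
\end{proof}

\section{Proof of the finiteness theorem}\label{Sec:Proof}

We now construct small embeddings from a tubular neighbourhood of the star.
Enlarging $k_1$, we choose $\theta_i\in k_1$ $(i\in I)$ algebraically
independent over $k(b)$.
Fix an integer $N>\max m_j$.
Put $O=k_1[[\varpi]]$ and substitute
\begin{equation}\label{Eq:Scale}
	\alpha=\varpi^N\theta,\qquad\mu=\varpi\bar\mu,\qquad y=\varpi\bar y.
\end{equation}

Let $\Sigma=\{t_1,\ldots,t_r,\infty\}$ and $U=C\setminus\Sigma$.
For $t\in\Sigma$, let $\wh\cO_t$ be the completed local ring of $C$ and
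$\wh K_t$ its field of fractions.
A {\it model} is a system of $\varpi$-adically complete torsion free
$O$-algebras and homomorphisms
\[
	\cA_U\to\cA_t^\circ\leftarrow\cA_t\qquad(t\in\Sigma)
\]
whose reduction modulo $\varpi$ has the form
\[
	\cP(U)\to\cP\otimes\wh K_t\leftarrow\cP\otimes\wh\cO_t
\]
for a torsion free quasi-coherent sheaf of algebras $\cP$ on $C$.
In particular $\cA_t\subset\cA_t^\circ$, and the quotient is torsion free.

The substitution \eqref{Eq:Scale} defines a homomorphism
\[
	R[\alpha]\to\cA_U:=k_1[U][\bar\mu,\bar y][[\varpi]].
\]
We also put $\cA_t^\circ=\wh K_t[\bar\mu,\bar y][[\varpi]]$.

\begin{lem}\label{Lem:Model}
These rings extend to a model whose reduction is a principal
$\mathbb{G}_a^d$-bundle over $Z_0$.
There are $e_t\in\cA_t$, reducing to nonzero elements of $\wh\cO_t$, with the
following property.
If $l\geq0$, and if $\psi$ and all $\varphi_i^lr_i(\psi)$ lie in $R[\alpha]$,
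then $e_t^l\psi\in\cA_t$ for all $t\in\Sigma$.
\end{lem}
\begin{proof}
Let $t=t_j$ and $m=m_j$, and take the functions of Lemma \ref{Lem:Leg}.
Their expansions at $t$ give elements
\[
	v,\qquad\bar z=z/\varpi,\qquad\bar u=u/\varpi^m,\qquad\bar y'=y'/\varpi
\]
of $\cA_t^\circ$.
Since $N>m$, they reduce to
\[
	v_0,\qquad v_0\epsilon\bar\mu,\qquad v_0^{m-1}(\epsilon\bar\mu)^m,\qquad
	\bar y+g\bar\mu,
\]
where $v_0$ is a uniformizer, $\epsilon\in\wh\cO_t^\times$ and
$g\in\wh\cO_t^{\,d}$.

Let $\cA_t$ be the image of $k_1[[v]][\bar z,\bar u,\bar y'][[\varpi]]$ in
$\cA_t^\circ$.
By Lemma \ref{Lem:Leg} (1), it contains all functions on $\wh M$, and
$v\bar u-\bar z^m\in\varpi\cA_t$.
The ring $k_1[[v]][\bar z,\bar u,\bar y']/(v\bar u-\bar z^m)$ injects into
$\cA_t^\circ/\varpi$.
Hence it is the reduction of $\cA_t$, and it equals
$(\cP_0\otimes\wh\cO_t)[\bar y+g\bar\mu]$.
We take $e_t=e$ and apply Lemma \ref{Lem:Pole}.

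For $t=\infty$, put $\cA_t=k_1[[Q]][\bar P,\bar y][[\varpi]]$ with
$\bar P=P/\varpi$, and $e_t=Q$.
By \eqref{Eq:Chart}, $\bar P$ reduces to $\lambda^2\bar\mu$, as required.
\end{proof}

\begin{lem}\label{Lem:Dil}
Let $\chi:\cA_U\to O$ be a homomorphism of $O$-algebras.
There is a morphism of models $\cA\to\cB$, inducing the identity on $\cP_0$,
such that the reduction of $\cB$ is a tower and $\chi$ extends to $\cB_U$.
\end{lem}
\begin{proof}
A principal $\mathbb{G}_a^f$-bundle over a tower is the product of a larger
tower and an affine space of dimension at most $f$.
To see this, take its $f$ classes in turn.
We add a class to the tower if it is nonzero on the tower obtained so far, and
otherwise it gives a trivial factor.

So the reduction of $\cA$ has the form $\cQ[x_1,\ldots,x_f]$ with $\cQ$ a
tower.
Lift each $x_\nu$ to $X_\nu\in\cA_U$ and to $X_{\nu,t}\in\cA_t$.
Subtracting the same element of $O$ from all these lifts, we may assume that
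$\chi(X_\nu)=0$.
We have
\[
	X_\nu-X_{\nu,t}=\varpi c_{\nu,t},\qquad c_{\nu,t}\in\cA_t^\circ.
\]
Adjoin all $X_\nu/\varpi$ to $\cA_U$ and to $\cA_t^\circ$, adjoin all
$X_{\nu,t}/\varpi$ to $\cA_t$, and complete.
The sequences $(\varpi,X_1,\ldots,X_f)$ and $(\varpi,X_{1,t},\ldots,X_{f,t})$
are regular.
Hence the result is a model $\cA'$.
Its reduction is the principal $\mathbb{G}_a^f$-bundle over $\cQ$ whose cocycle
is $c_{\nu,t}$ modulo $(\varpi,x)$.
On reductions, the map $\cA\to\cA'$ is the identity on $\cQ$ and kills the
$x_\nu$.
The homomorphism $\chi$ extends to $\cA'_U$.

The reduction of $\cA'$ has the form $\cQ'[x'_1,\ldots,x'_{f'}]$ with
$f'\leq f$, and $\cQ'=\cQ$ if $f'=f$.
We repeat the construction indefinitely.
The number $f$ and the tower eventually become constant.
Let $\cB$ be the $\varpi$-adic completion of the direct limit of these models.
It is torsion free.
Its reduction is the direct limit of the reductions, which is the final tower.
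\end{proof}

\begin{lem}\label{Lem:Small}
The ring $\cB_U$ is a domain, and $R[\alpha]\to\cB_U$ is injective.
Let $\Omega$ be an algebraic closure of its field of fractions, and let
$L\subset\Omega$ be the algebraic closure of $k_1((\varpi))$.
Then the embedding $\iota:\cK\to\Omega$ is small over $L$, and
$\iota(\lambda),\iota(\mu)$ are algebraically independent over $L$.
\end{lem}
\begin{proof}
Let $\cQ$ be the reduction of $\cB$.
The ring $\cQ(U)$ is a domain containing $k_1[U][\bar\mu]$.
This gives the first and the last assertions.

Give $\mu$ the weight $1$ and the $\alpha_i$ the weight $N$.
A nonzero $\psi\in R[\alpha]$ has a nonzero initial form in
$k(S_c)[\lambda,\mu,\alpha]$, of some weight $s$.
The image of $\varpi^{-s}\psi$ reduces to this form evaluated at $b$, $\bar\mu$
and $\theta$.
That is nonzero, since $b$ and $\theta$ are generic.
Hence $R[\alpha]\to\cB_U$ is injective.

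Fix $\Lambda$ and $l\geq\max(0,\Lambda_i)$ for all $i$.
Put
\[
	\mathcal{H}=\{\psi\in\cB_U\mid e_t^l\psi\in\cB_t\text{ for all }t\in\Sigma\}.
\]
By Lemma \ref{Lem:Model}, each element of $V_\Lambda$ has a nonzero
$k[\alpha]$-multiple with image in $\mathcal{H}$.
Since $\cB_t^\circ/\cB_t$ is torsion free, we have
$\mathcal{H}\cap\varpi\cB_U=\varpi\mathcal{H}$.
So $\mathcal{H}/\varpi\mathcal{H}$ embeds into $H^0(C,\cQ(a))$ for some $a$,
and it is finite dimensional by Lemma \ref{Lem:Tower}.
As $\mathcal{H}$ is $\varpi$-adically separated and $O$ is complete,
$\mathcal{H}$ is a finitely generated $O$-module.
\end{proof}

It remains to identify the field $F'$ of Lemma \ref{Lem:Quot}.
We call a nonzero $\psi\in R[\alpha]$ a {\it numerator} if $\psi/\psi'\in F'$
for some nonzero $\psi'\in R[\alpha]$ prime to $\psi$.
Then $\psi'$ is a numerator as well.
Let $\psi_0$ denote the homogeneous part of $\psi$ of lowest degree in
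$\alpha$.

\begin{lem}\label{Lem:Centre}
If $\psi$ is a numerator, then $\varphi_c$ does not divide $\psi_0$.
\end{lem}
\begin{proof}
Suppose that it does, and let $l$ be the degree of $\psi_0$ in $\alpha$.
Substitute $\alpha=a\theta$ with an indeterminate $a$.
The hypersurface $a^{-l}\psi=0$ is flat over $k_1[[a]]$, and its special fibre
contains $U$.
The polynomials $\psi$ and $\psi'$ remain coprime over $k_1((a))$.
Hence there is a $k_1[[a^{1/s}]]$-point, for some $s$, which specializes to a
point of $U$ and at which $\psi=0$ and $\psi'\neq0$.

Let $N>\max m_j$ be a multiple of $s$, and put $a=\varpi^N$.
At our point $\mu$ and $y$ take values in $\varpi O$.
So the point defines a homomorphism $\chi:\cA_U\to O$.
Apply Lemmas \ref{Lem:Dil} and \ref{Lem:Small} to it.
Since $\psi/\psi'\in F'$, the nonzero element $\iota(\psi/\psi')$ is algebraic
over $k_1((\varpi))$.
So in $\cB_U$ there is a homogeneous relation
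\[
	c_0\psi'^{\,m}+c_1\psi\psi'^{\,m-1}+\cdots+c_m\psi^m=0,\qquad
	c_i\in O,\quad c_0\neq0.
\]
Applying $\chi$ gives $\chi(\psi')=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fin}]
Let $J$ be the set of $j\in I$ such that $\varphi_j\nmid\psi_0$ for every
numerator $\psi$.
By Lemma \ref{Lem:Centre}, $c\in J$.

Let $j\in J$, and let $\psi/\psi'\in F'$ be a nonzero reduced fraction.
Write
\[
	r_j(\psi)=\varphi_j^{-l}\rho,\qquad r_j(\psi')=\varphi_j^{-l'}\rho',
\]
with $\rho,\rho'\in R[\alpha]$ prime to $\varphi_j$.
Since $r_j$ is an automorphism of $R[\alpha,\varphi_j^{-1}]$, the polynomials
$\rho$ and $\rho'$ are coprime.
The function $\varphi_j^{l'-l}\rho/\rho'$ lies in $F'$, because $F'$ is
$W$-stable.
As $j\in J$, we get $l=l'$, and $\rho$ is a numerator.
By \eqref{Eq:NY}, $\rho_0$ is obtained from $\varphi_j^l\psi_0$ by a linear
change of the variables $\alpha$.
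Neither $\psi_0$ nor $\rho_0$ is divisible by $\varphi_j$, so $l=0$.
Thus $r_j(\psi)$ lies in $R[\alpha]$ and is again a numerator.

By Lemma \ref{Lem:Pole}, $\psi$ is then regular on $M_j$.
So the coefficients of $\psi_0$ are regular on the generic complete curve of
label $j$, and hence constant on it.
They do not all vanish there, since $j\in J$.
This curve meets $D_i$ whenever $a_{ji}<0$, so $\varphi_i\nmid\psi_0$ for such
$i$.
Therefore $J$ contains the neighbours of $j$.
Since $A$ is indecomposable, $J=I$.

It follows that $w(\psi)\in R[\alpha]$ for every numerator $\psi$ and every
$w\in W$.
Give $q_a,p_a$ the degree $1$ and $\alpha_i$ the degree $2$.
Then $\deg\xi_i(g)\leq\deg\varphi_i+\deg g-2$ for $g\in R$, so by
\eqref{Eq:NY} no $r_i$ raises the degree of a polynomial.
Hence the orbit of $\psi$ consists of polynomials of bounded degree, and $\psi$
is $W$-finite.
This proves $F'\subset F$.
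Together with Lemmas \ref{Lem:Cox} (4) and \ref{Lem:Quot}, we obtain
\[
	F\subset\mathrm{Frac}\,V_0\subset F'\subset F.
\]
So the three fields coincide, and each $V_\Lambda$ spans a finite dimensional
space over $F$ by Lemma \ref{Lem:Quot}.

Lemma \ref{Lem:Small}, applied with any $\chi$, gives
$\mathrm{tr.deg}_F\cK\geq2$.
Finally, a nonzero element of $V_0$ is a $k(\alpha)$-multiple of a numerator.
It is not divisible by any $\varphi_i$, because $J=I$.
\end{proof}

\end{document}
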